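\documentclass{amsart}

\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem*{TNT}{Tensor Nilpotence Theorem}
\newtheorem*{CET}{Canonical Element Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\numberwithin{equation}{subsection}

\newcommand{\dd}{\partial}
\newcommand{\height}{\operatorname{height}}
\newcommand{\hh}[1]{\operatorname{H}(#1)}
\newcommand{\Hom}[3]{\operatorname{Hom}_{#1}(#2,#3)}
\newcommand{\level}{\operatorname{level}^{R}}
\newcommand{\cspan}{\operatorname{span}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\xra}{\xrightarrow}
\newcommand{\bsx}{{\boldsymbol x}}
\newcommand{\fp}{{\mathfrak p}}

\begin{document}

\title[Liftings and tensor nilpotence]{Liftings to resolutions, Koszul complexes, \\ and the Tensor Nilpotence Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


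\begin{abstract}
Avramov, Iyengar, and Neeman proved that a morphism $G\to F$ of perfect complexes is tensor nilpotent if it factors through a complex supported in codimension at least the level of $\operatorname{Hom}(G,F)$. We give a short proof by comparing two liftings of one map to a Koszul resolution. Like the original proof, it uses the existence of big Cohen-Macaulay modules; the rest is an elementary argument with chain maps. The same argument derives the theorem from the Canonical Element Theorem alone, which answers a question of those authors.
\end{abstract}

\maketitle

\section{Introduction}

A complex over a commutative noetherian ring $R$ is perfect if it is bounded and its terms are finitely generated and projective. Up to retracts, it can be built in finitely many layers, each with projective terms and zero differential. The least number of layers is its level, an invariant studied in \cite{ABIM} and recalled in~\ref{ssec:levels}.

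The subject of this note is the following result of Avramov, Iyengar, and Neeman \cite[Theorem~3.3]{AIN}. It is proved below as Theorem~\ref{thm:main}.

\begin{TNT}
Let $I$ be an ideal of $R$, and let $G$ and $F$ be perfect $R$-complexes with $\level\Hom RGF\le\height I$.

Every morphism $G\to F$ that factors through a complex with $I$-torsion homology has a tensor power that is null-homotopic.
\end{TNT}

Our starting point is the usual procedure for lifting a map to a resolution. If the source has level at most $c$, and one always lifts zero to zero, then the lifting vanishes in degree $c$. When $\bsx=x_1,\dots,x_c$ is a regular sequence on a module $C$, this can be applied to the Koszul resolution of $C/\bsx C$. The outcome is Proposition~\ref{prp:key}: \emph{every composition}
\[
K(\bsx)\longrightarrow E\longrightarrow C/\bsx C
\qquad\text{\emph{with}}\quad \level E\le c
\]
\emph{is zero}. If a morphism as in the theorem were nonzero in homology over some residue field of $R$, it would yield a nonzero composition with $E=\Hom RGF$. The first arrow would come from the torsion hypothesis, and the second from a socle element of $C/\bsx C$, where $C$ is a big Cohen-Macaulay module.

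The only earlier proof known to us is the one in \cite{AIN}. It uses the invariance of levels under duality, a reduction to morphisms with target $R$, the derived torsion functor and its universal property, a factorization into ghost maps obtained from local cohomology, and the Ghost Lemma; see \cite[2.4, 3.8, 3.5, 3.7, 2.6]{AIN}. These steps are not needed here. The passage from residue fields to tensor powers, for which \cite{AIN} quotes Hopkins~\cite{Hop} and Neeman~\cite{Ne}, is included with its proof. Apart from textbook facts, we thus quote only the existence of big Cohen-Macaulay modules, as does \cite{AIN}.

Some deep input is unavoidable, for the theorem implies Hochster's Canonical Element Theorem. The converse was left open in \cite[Introduction]{AIN}. In Section~\ref{sec:canonical} we obtain it by changing the resolution used in the proof.

Several ideas are borrowed. The use of a socle element and the comparison of two maps to a Koszul resolution come from Hochster's proof that big Cohen-Macaulay modules yield nonzero canonical elements~\cite{Ho2}. The closest work on levels is that of Altmann, Grifo, Monta\~no, Sanders, and Vu \cite[Proposition~2.4 and Theorem~4.2(2)]{AGS}. They apply the Ghost Lemma to the truncations of a resolution, and use the Canonical Element Theorem to compute the level of the Koszul complex on a system of parameters. Lemma~\ref{lem:lift} is a chain-level counterpart of their use of ghosts. Factoring maps through Koszul complexes on high powers, as in Lemma~\ref{lem:extend}, is a standard device; Kekkou, Letz, and Stephan~\cite{KLS} also use it to bound levels.

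\section{Liftings and extensions}
\label{sec:liftings}

From now on $R$ denotes a commutative noetherian ring. This section fixes terminology and constructs the two chain maps used in the proof.

\subsection{Morphisms}
\label{ssec:morphisms}
Complexes are graded homologically, and modules are placed in degree zero. A \emph{morphism} $f\colon G\to F$ is a chain map; that is, a cycle of degree zero in $\Hom RGF$. It is null-homotopic precisely when it is a boundary.

We say that $f$ \emph{factors through} $X$ if it is a composition of morphisms $G\to X\to F$. When $G$ is perfect, a factorization in the derived category takes this form once $X$ is replaced by a quasi-isomorphic complex and $f$ by a homotopic morphism. Such replacements do not affect the theorem, so both meanings are covered.

\subsection{Resolutions}
\label{ssec:resolutions}
A \emph{resolution} $\varepsilon\colon L\to N$ of a module $N$ is an exact sequence
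\[
\cdots\longrightarrow L_1\longrightarrow L_0\xra{\ \varepsilon\ }N\longrightarrow0\,;
\]
the modules $L_n$ need not be projective. If $K$ is a complex of projective modules with $K_n=0$ for $n<0$, then two morphisms $K\to L$ that agree in degree zero are homotopic. This is the classical comparison theorem; see \cite[2.2.6 and 2.2.7]{We}.

\subsection{Levels}
\label{ssec:levels}
We use the definition in \cite[2.3]{AIN}. For a perfect complex $E$, the inequality $\level E\le c$ means that $E$ is a retract of a complex $P$ having subcomplexes
\[
0=P(0)\subseteq P(1)\subseteq\cdots\subseteq P(c)=P
\]
for which each $P(i)/P(i-1)$ has finitely generated projective terms and zero differential. Retracts are taken up to homotopy: there are morphisms $\iota\colon E\to P$ and $\pi\colon P\to E$ with $\pi\iota$ homotopic to the identity. For such $E$ and $P$ this is the same as being a retract in the derived category.

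\begin{lemma}
\label{lem:lift}
Let $E$ be a perfect complex with $\level E\le c$, and let $\varepsilon\colon L\to N$ be a resolution of an $R$-module.

For each morphism $\phi\colon E\to N$ there is a morphism $\psi\colon E\to L$ such that $\psi_n=0$ for $n\ge c$, and $\varepsilon\psi(z)=\phi(z)$ for every cycle $z\in E_0$.
\end{lemma}

\begin{proof}
Take $P$, $\iota$, and $\pi$ as in \ref{ssec:levels}. By induction on $i$ we construct morphisms $\theta\colon P(i)\to L$ that satisfy $\varepsilon\theta=\phi\pi$ and vanish in degrees $n\ge i$. Then $\psi:=\theta\iota$ has the required properties, because $\pi\iota(z)-z$ is a boundary.

For $i=0$ there is nothing to do. For $i\ge1$ write $P(i)_n=P(i-1)_n\oplus V_n$ with $V_n$ projective. As $\dd(V_n)$ lies in $P(i-1)$, the map $\theta\dd\colon V_n\to L_{n-1}$ is already defined. It is zero when $n<0$ or $n\ge i$, and for these $n$ we set $\theta(V_n)=0$. On $V_0$, let $\theta$ be a lifting of $\phi\pi$ through $\varepsilon$. On $V_n$ with $0<n<i$, let $\theta$ be a lifting of $\theta\dd$ through $\dd\colon L_n\to L_{n-1}$. One exists by exactness, since $\varepsilon\theta\dd=\phi\pi\dd=0$ when $n=1$, and $\dd\theta\dd=\theta\dd\dd=0$ when $n>1$.
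\end{proof}

\subsection{Koszul complexes}
\label{ssec:koszul}
For $x\in R$ let $K(x)$ be the complex $0\to R\xra{x}R\to0$ in degrees $1$ and $0$. Thus $K(x)\otimes_RA$ is the mapping cone of multiplication by $x$ on a complex $A$. For $\bsx=x_1,\dots,x_c$ the Koszul complex $K=K(\bsx)$ is the tensor product of the $K(x_i)$. It has $K_0=R$, $K_c\cong R$, and $\dd(K)\subseteq\bsx K$. If $\bsx$ is regular on a module $C$, then $K\otimes_RC$ is a resolution of $C/\bsx C$; see \cite[1.6.14]{BH}.

A module is \emph{$I$-torsion} if each of its elements is killed by a power of the ideal $I$.

\begin{lemma}
\label{lem:extend}
Let $f\colon G\to F$ be a morphism of perfect complexes that factors through a complex $X$ with $I$-torsion homology.

Given $y_1,\dots,y_c$ in $I$, there are powers $x_i=y_i^{n_i}$ with $n_i\ge1$ and a morphism
\[
g\colon K(\bsx)\longrightarrow\Hom RGF\quad\text{with}\quad g(1)=f\,.
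\]
\end{lemma}

\begin{proof}
Let $\alpha\colon A\to X$ be a morphism with $A$ perfect, and let $y$ be in $I$. The localization $X_y$ is exact, hence so is $\Hom RAX_y\cong\Hom RA{X_y}$. Therefore $y^n\alpha$ is null-homotopic for some $n\ge1$, and a homotopy extends $\alpha$ to the mapping cone $K(y^n)\otimes_RA$, which is again perfect.

Doing this $c$ times extends $G\to X$ to a morphism $K(\bsx)\otimes_RG\to X$. Compose it with $X\to F$, and let $g$ be the adjoint morphism.
\end{proof}

\section{Tensor nilpotence}
\label{sec:nilpotence}

Here is the complete statement of \cite[Theorem~3.3]{AIN}. As usual, $k(\fp)$ is the residue field of $R_\fp$, and $f$ is called \emph{fiberwise zero} if $\hh{k(\fp)\otimes_Rf}=0$ for all $\fp\in\Spec R$.

\begin{theorem}
\label{thm:main}
Let $f\colon G\to F$ be a morphism of perfect $R$-complexes and $I$ an ideal of $R$. Assume that
\begin{enumerate}[\quad\rm(1)]
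\item $f$ factors through a complex with $I$-torsion homology, and
\item $\level\Hom RGF\le\height I$.
\end{enumerate}
Then $f$ is fiberwise zero, and $\otimes^n_Rf$ is null-homotopic for some $n\ge1$.
\end{theorem}

The proof follows Lemma~\ref{lem:powers}. Its main step is the next result.

\begin{proposition}
\label{prp:key}
Let $\bsx=x_1,\dots,x_c$ be a regular sequence on an $R$-module $C$, and let $E$ be a perfect complex with $\level E\le c$.

For all morphisms $g\colon K(\bsx)\to E$ and $\phi\colon E\to C/\bsx C$ one has $\phi g(1)=0$.
\end{proposition}

\begin{proof}
Set $K:=K(\bsx)$. Lemma~\ref{lem:lift}, applied to the resolution $L:=K\otimes_RC$ of $C/\bsx C$, gives a morphism $\psi\colon E\to L$ with $\psi_c=0$ and $\psi g(1)=1\otimes u$, where $u\in C$ represents $\phi g(1)$.

Define a morphism $\lambda\colon K\to L$ by $\lambda(a)=a\otimes u$. It agrees with $\psi g$ in degree zero, so $\lambda-\psi g=\dd h+h\dd$ for some homotopy $h$; see \ref{ssec:resolutions}. The right-hand side takes values in $\bsx L$. In degree $c$ the left-hand side is the map $R\to C$ with $1\mapsto u$. Thus $u$ lies in $\bsx C$.
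\end{proof}

\subsection{Big Cohen-Macaulay modules}
\label{ssec:BCM}
We use the following theorem: \emph{If $\bsx$ is a system of parameters of a noetherian local ring $S$, then there is an $S$-module $C$ such that $\bsx$ is regular on $C$ and $C\ne\bsx C$.} The module need not be finitely generated. This is due to Hochster~\cite{Ho1} when $S$ contains a field, and to Andr\'e \cite[0.7.1]{An} in general.

\medskip

The lemma below is the nilpotence theorem of Hopkins \cite[Theorem~10]{Hop} and Neeman \cite[Theorem~1.1]{Ne}, stated for cycles. For completeness we give a version of the usual proof by noetherian induction; compare also \cite[\S3]{Th}.

\begin{lemma}
\label{lem:powers}
Let $E$ be a perfect complex and $z\in E_0$ a cycle.

If $1\otimes z$ is a boundary in $k(\fp)\otimes_RE$ for each $\fp\in\Spec R$, then $z^{\otimes n}$ is a boundary in $\otimes^n_RE$ for some $n\ge1$.
\end{lemma}

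\begin{proof}
The tensor algebra $T:=\bigoplus_{n\ge0}\otimes^n_RE$ is a differential graded algebra, and we have to show that $[z]$ is nilpotent in $\hh T$. The hypothesis passes to quotients of $R$. By noetherian induction we may assume that $R\ne0$ and that the conclusion holds over $R/(a)$ for each $a\ne0$. For each such $a$, some power of $[z]$ is then represented by a cycle in $aT$.

If $ab=0$ with $a$ and $b$ nonzero, then $aT\cdot bT=0$ and we are done. Otherwise $R$ is a domain, and the hypothesis at $\fp=(0)$ gives $a\ne0$ with $a[z]=0$. Write $[z]^n=[aw]$. As $T$ is torsion-free, $w$ is a cycle, and so $[z]^{n+1}=[w]\cdot a[z]=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\emph{\ref{thm:main}}]
Set $E:=\Hom RGF$ and $c:=\level E$. Fix a prime ideal $\fp$ and set $k:=k(\fp)$. We claim that $1\otimes f$ is a boundary in $k\otimes_RE$.

Suppose that it is not. Some $k$-linear form on $k\otimes_RE_0$ then vanishes on the boundaries and takes the value $1$ on $1\otimes f$. It defines a morphism of $R$-complexes
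\[
\phi\colon E\longrightarrow k\quad\text{with}\quad\phi(f)=1\,.
\]
For each $y\in I$, Lemma~\ref{lem:extend} applied to $y$ alone shows that some $y^nf$ is a boundary. Applying $\phi$ we get $y^n=0$ in $k$, so $I\subseteq\fp$.

As $\height IR_\fp\ge\height I\ge c$, there are elements $y_1,\dots,y_c$ in $I$ that form part of a system of parameters of $R_\fp$; see \cite[Theorem~A.2]{BH}. Let $S$ be the quotient of $R_\fp$ by the remaining parameters. Lemma~\ref{lem:extend} provides powers $x_i$ of the $y_i$ and a morphism
\[
g\colon K(\bsx)\longrightarrow E\quad\text{with}\quad g(1)=f\,.
\]
The ring $S$ is local with residue field $k$, and $\bsx$ is a system of parameters for it.

Choose $C$ as in \ref{ssec:BCM}. Since $C/\bsx C$ is a nonzero module over the artinian local ring $S/\bsx S$, it contains a copy of $k$. The composition
\[
K(\bsx)\xra{\ g\ }E\xra{\ \phi\ }k\subseteq C/\bsx C
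\]
is then nonzero on $1$. This contradicts Proposition~\ref{prp:key} and proves the claim.

The claim holds for every $\fp$, so by Lemma~\ref{lem:powers} some $f^{\otimes n}$ is a boundary in $\otimes^n_RE$. The natural morphisms
\[
k\otimes_RE\longrightarrow\Hom k{k\otimes_RG}{k\otimes_RF}
\quad\text{and}\quad
\otimes^n_RE\longrightarrow\Hom R{\otimes^n_RG}{\otimes^n_RF}
\]
send the boundaries $1\otimes f$ and $f^{\otimes n}$ to $k\otimes_Rf$ and $\otimes^n_Rf$, respectively. Both of these morphisms are therefore null-homotopic.
\end{proof}

\section{Canonical elements}
\label{sec:canonical}

This section is not needed for the proof above. It identifies the input that the proof really requires, namely the following statement from \cite{Ho2}.

\begin{CET}
Let $S$ be a noetherian local ring with residue field $k$, let $\bsx=x_1,\dots,x_c$ be a system of parameters, and let $L\to k$ be an $S$-free resolution.

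Any morphism from the Koszul complex on $\bsx$ over $S$ to $L$ that lifts the surjection $S/\bsx S\to k$ is nonzero in degree $c$.
\end{CET}

\begin{proposition}
\label{prp:equivalent}
Theorem~\emph{\ref{thm:main}} and the Canonical Element Theorem, each taken for all rings, can be deduced from one another without big Cohen-Macaulay modules.
\end{proposition}

\begin{proof}
The Canonical Element Theorem is derived from Theorem~\ref{thm:main} in \cite[4.3 and 4.4]{AIN}. For the converse, follow the proof of Theorem~\ref{thm:main} up to the choice of $C$, and take instead an $S$-free resolution $\varepsilon\colon L\to k$. It is also a resolution by $R$-modules, so Lemma~\ref{lem:lift} gives $\psi\colon E\to L$ with $\psi_c=0$ and $\varepsilon\psi(f)=\phi(f)=1$. The $S$-linear morphism $S\otimes_RK(\bsx)\to L$ induced by $\psi g$ lifts the surjection $S/\bsx S\to k$ and vanishes in degree $c$. This is the desired contradiction, and the rest of the proof is unchanged.
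\end{proof}

\subsection{The Morphic Intersection Theorem}
The question in \cite{AIN} was posed for a reformulation of Theorem~\ref{thm:main}, called there the Morphic Intersection Theorem. It asserts that when $f$ satisfies condition (1) and is not fiberwise zero, one has
\[
\cspan F+\cspan G-1\ge\level\Hom RGF\ge\height I+1\,,
\]
where the span of a complex is the number of integers in the smallest interval outside which its terms vanish. The first inequality comes from filtering $\Hom RGF$ by degrees, and the second is the contrapositive of the first conclusion of Theorem~\ref{thm:main}. By Proposition~\ref{prp:equivalent}, this result too follows from the Canonical Element Theorem.

In a similar spirit, Iyengar, Ma, Schwede, and Walker~\cite{IMSW} have shown that over local rings with dualizing complexes the Canonical Element Theorem yields maximal Cohen-Macaulay complexes, and that these can replace big Cohen-Macaulay modules in the proof of the Improved New Intersection Theorem.

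\begin{thebibliography}{99}

\bibitem{AGS}
H.~Altmann, E.~Grifo, J.~Monta\~no, W.~Sanders, T.~Vu,
\emph{Lower bounds on projective levels of complexes},
J. Algebra \textbf{491} (2017), 343--356.

\bibitem{An}
Y.~Andr\'e,
\emph{La conjecture du facteur direct},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{127} (2018), 71--93.

\bibitem{ABIM}
L.~L.~Avramov, R.-O.~Buchweitz, S.~B.~Iyengar, C.~Miller,
\emph{Homology of perfect complexes},
Adv. Math. \textbf{223} (2010), 1731--1781.

\bibitem{AIN}
L.~L.~Avramov, S.~B.~Iyengar, A.~Neeman,
\emph{Big Cohen-Macaulay modules, morphisms of perfect complexes, and intersection theorems in local algebra},
Doc. Math. \textbf{23} (2018), 1601--1619; arXiv:1711.04052.

\bibitem{BH}
W.~Bruns, J.~Herzog,
\emph{Cohen-Macaulay rings}, revised edition,
Cambridge Stud. Adv. Math. \textbf{39}, Cambridge Univ. Press, 1998.

\bibitem{Ho1}
M.~Hochster,
\emph{Topics in the homological theory of modules over commutative rings},
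CBMS Regional Conf. Ser. in Math. \textbf{24}, Amer. Math. Soc., 1975.

\bibitem{Ho2}
M.~Hochster,
\emph{Canonical elements in local cohomology modules and the direct summand conjecture},
J. Algebra \textbf{84} (1983), 503--553.

\bibitem{Hop}
M.~J.~Hopkins,
\emph{Global methods in homotopy theory},
Homotopy theory (Durham, 1985), London Math. Soc. Lecture Note Ser. \textbf{117}, Cambridge Univ. Press, 1987, 73--96.

\bibitem{IMSW}
S.~B.~Iyengar, L.~Ma, K.~Schwede, M.~E.~Walker,
\emph{Maximal Cohen-Macaulay complexes and their uses: a partial survey},
Commutative algebra, Springer, Cham, 2021; arXiv:2106.08173.

\bibitem{KLS}
A.~Kekkou, J.~C.~Letz, M.~Stephan,
\emph{Regular sequences for triangulated categories},
arXiv:2509.09941.

\bibitem{Ne}
A.~Neeman,
\emph{The chromatic tower for $D(R)$},
Topology \textbf{31} (1992), 519--532.

\bibitem{Th}
R.~W.~Thomason,
\emph{The classification of triangulated subcategories},
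Compositio Math. \textbf{105} (1997), 1--27.

\bibitem{We}
C.~A.~Weibel,
\emph{An introduction to homological algebra},
Cambridge Stud. Adv. Math. \textbf{38}, Cambridge Univ. Press, 1994.

\end{thebibliography}

\end{document}
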